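\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\HH{\mathbb{H}}
\def\KK{\mathbb{K}}\def\PP{\mathbb{P}}
\def\One{\mathbf{1}}\def\cf{{\cal F}}\def\cc{{\cal C}}
\def\vi{V^\infty}\def\vmi{V^{-\infty}}\def\vc{V^{\rm con}}
\def\qed{ Q.E.D.\par\medskip}
\def\pf{\noindent{\bf Proof.} }
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\title{Constructible valuations and inversion of the Radon transform.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
On a real analytic manifold we introduce a space of generalized
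valuations which contains all smooth valuations and all constructible
functions. On this space the product, the pull-back and the proper
push-forward are defined without any transversality assumption, and
they agree with the partial operations of Alesker and Alesker--Bernig
whenever those are defined. We deduce Alesker's conjecture on the
Radon transform of constructible functions, with no genericity
assumption. We also extend his inversion formula from real projective
spaces to real, complex and quaternionic Grassmannians, and determine
for every pair of Grassmannians whether the transform of smooth
valuations is injective.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

\subsection{General overview.}

The space $\vmi(X)$ of generalized valuations on a real analytic
manifold $X$ has two distinguished dense subspaces: the space $\vi(X)$
of smooth valuations and the space $\cf(X)$ of constructible
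functions. Constructible functions can always be multiplied, pulled
back, and integrated along the fibers of a proper map with respect to
the Euler characteristic. We refer to these operations as the Euler
calculus. For generalized valuations the corresponding operations
\cite{A,AB} are only partially defined, under conditions on wave
fronts.

Let $X\overset{q_1}{\leftarrow}Z\overset{q_2}{\to}Y$ be a double
fibration: $q_1,q_2$ are submersions and $(q_1,q_2)$ is a closed
imbedding. Suppose that $q_2$ is proper and $\gamma\in\vi(Z)$. Alesker
\cite{A} defined the Radon transform
$$R_\gamma\colon\vi(X)\to\vmi(Y),\qquad
R_\gamma\phi=q_{2*}(\gamma\cdot q_1^*\phi).$$
For the pair formed by $\RR\PP^n$ and its dual he proved the inversion
formula
\begin{equation}\label{E:alesker}
(-1)^{n-1}R^t_\chi R_\chi\phi=\phi+\tfrac12\big((-1)^{n-1}-1\big)
\Big(\int\phi\Big)\chi .
\end{equation}
He also conjectured \cite[\S0.2]{A} that whenever $R_\chi$ extends
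continuously to $\vmi(X)$, the extension agrees with the Radon
transform of the Euler calculus, at least on generic constructible
functions.

For constructible functions, (\ref{E:alesker}) goes back to Khovanskii
and Pukhlikov \cite{KP} and Schapira \cite{S}. Matsui \cite{Ma}
inverted the transform of constructible functions between complex
Grassmannians, and between real Grassmannians of subspaces whose
dimensions differ by an even number. Recently Bernig and Lebovici
\cite{BL} compared the two kinds of operations. They showed that
Alesker's operations exist and agree with the Euler calculus on
constructible functions satisfying transversality assumptions on
Whitney stratifications.

These results do not give inversion formulas for valuations on general
Grassmannians. The transform of a smooth valuation is then usually
singular (Remark \ref{R:singular}), and the formula requires a second
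transform to be applied to it. The first goal of this article is to
construct a class of valuations on which all the operations are always
defined. The second goal is to apply it to the conjecture and to the
inversion problem.

\subsection{The main results in more detail.}

We call a generalized valuation {\itshape constructible} if it is a
locally finite sum of integrals $\int F_s\,d\mu(s)$, where $(F_s)$ is
a subanalytic family of constructible functions and $\mu$ is a
compactly supported complex measure (Definition \ref{D:con}). The
space of such valuations is denoted by $\vc(X)$.

\begin{theorem}\label{T:A}
Let all manifolds and maps be real analytic.

(1) $\vc(X)$ contains $\vi(X)$, $\cf(X)$, and all Radon measures.

(2) Applying the Euler calculus under the integral sign gives a well
defined product on $\vc(X)$, a pull-back under every map, and a
push-forward under every proper map. In particular these operations
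are functorial, and satisfy the base change and projection formulas.

(3) If the product of \cite{AB}, or a pull-back or push-forward of
\cite{A}, is defined on given constructible valuations, then it
coincides with the operation in (2).
\end{theorem}

Already for constructible functions, part (3) replaces the
stratification hypotheses of \cite{BL} by the sole requirement that
the operation be defined. The next theorem contains Alesker's
conjecture.

\begin{theorem}\label{T:B}
For a real analytic double fibration with $q_2$ proper, the formula
$\phi\mapsto q_{2*}(\gamma\cdot q_1^*\phi)$ defines an operator
$\vc(X)\to\vc(Y)$ extending $R_\gamma$. Every weakly sequentially
continuous linear extension of $R_\gamma$ to $\vmi(X)$ coincides with
this operator on $\vc(X)$. In particular such an extension of $R_\chi$
coincides with the Radon transform of the Euler calculus on {\bf all}
constructible functions.
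\end{theorem}

The third result needs no analyticity. Put
$\cc=\PP_+(T^*_Z(X\times Y))$, and define $\sigma_1\colon\cc\to\PP_X$
and $\sigma_2\colon\cc\to\PP_Y$ by
$$\sigma_1(x,y,[\xi:\eta])=(x,[\xi]),\qquad
\sigma_2(x,y,[\xi:\eta])=(y,[-\eta]).$$
Let $\cc^\circ$ be the set of points $c$ at which $\sigma_1$ is a
submersion, $\sigma_2$ is an immersion, and
$\sigma_2^{-1}(\sigma_2(c))=\{c\}$. The equality $\cc^\circ=\cc$ is
the Bolker condition, under which the classical Radon transform of a
compact double fibration has a finite dimensional kernel \cite{Gu}.

\begin{theorem}\label{T:C}
Consider a smooth double fibration with $X,Y$ connected and $q_2$
proper with fiber $F$.

(1) If $\sigma_1(\cc^\circ)$ is dense in $\PP_X$, then the kernel of
$R_\chi$ on $\vi(X)$ is $\CC\chi$ when $\chi(F)=0$, and is zero
otherwise.

(2) If $\cc^\circ=\cc$ and $\sigma_1$ is onto, the same holds on
$\vmi(X)$.

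(3) If $\sigma_1(\cc)$ is not dense, the kernel on $\vi(X)$ is
infinite dimensional.
\end{theorem}

Now let $\KK=\RR,\CC$ or $\HH$, and let $Gr_k$ be the Grassmannian of
$k$-dimensional subspaces of $\KK^n$. Write $R_{k,m}$ for the
transform $R_\chi$ of the incidence relation between $Gr_k$ and
$Gr_m$. By taking orthogonal complements we may assume that $k<m$. Let
$Q^p_i\colon\vc(Gr_m)\to\vc(Gr_p)$ be the transform whose kernel is
the indicator function of $\{(H,l)\,|\,\dim(H+l)=m+i\}$. With
$\gb{a}{b}_q$ denoting the Gaussian binomial coefficient, put
\begin{equation}\label{E:c}
c_i(N,r;q)=(-1)^iq^{-ir-\binom i2}\,
\frac{\gb{r+i-1}{i}_q}{\gb{N}{r}_q\gb{N-r}{i}_q},
\qquad 0\le i\le N-r.
\end{equation}
We regard $c_i$ as a rational function of $q$. For $r=0$ the numerator
is $\delta_{i0}$.

\begin{theorem}\label{T:D}
Let $0<k<m<n$ and $q=(-1)^{\dim_\RR\KK}$.

(1) Suppose that $k+m\le n$, and that $\KK\ne\RR$ or $m-k$ is even.
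Then for every $\phi\in\vc(Gr_k)$, in particular for every smooth
valuation,
$$\phi=\sum_{i=0}^kc_i(n-k,m-k;q)\,Q^k_iR_{k,m}\phi .$$

(2) Suppose that $k+m\le n$, $\KK=\RR$, and $m-k$ is odd. There are
transforms $L,L'$ with explicit semialgebraic kernels such that for
every $\phi\in\vc(Gr_k)$
$$\phi=LR_{k,m}\phi+R_{k-1,k}L'\phi .$$
The kernel of $R_{k,m}$ on $\vc(Gr_k)$ is $R_{k-1,k}\vc(Gr_{k-1})$.
The same statements hold for constructible functions.

(3) The kernel of $R_{k,m}$ on $\vi(Gr_k)$ is
$$\begin{cases}
\mbox{infinite dimensional}&\mbox{if }k+m>n,\\
\CC\chi&\mbox{if }k+m\le n,\ \KK=\RR,\ k\mbox{ is odd and }m\mbox{ is even},\\
0&\mbox{otherwise.}
\end{cases}$$
For $k=1$ this is also the kernel on $\vmi(Gr_1)$.
\end{theorem}

Alesker's theorem concerns $\KK=\RR$, $k=1$, $m=n-1$. In case (2) with
$k\ge2$ the transform annihilates an infinite dimensional space of
constructible functions, and yet by (3) it is injective on smooth
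valuations modulo $\chi$.

The underlying identity of kernels in (1) is of the type found by
Matsui; the new point there is its validity for valuations. The odd
case (2) has an analogue in the modular homology of finite projective
spaces \cite{MS}.

The proof of Theorem \ref{T:A} starts from a Crofton formula for
smooth valuations. The existence of Crofton formulas on compact
manifolds is due to Faifman and Hofst\"atter \cite{FH}, and the use of
such formulas to compute products is due to Fu \cite{Fu2}. We need a
formula with semialgebraic test sets which holds on every
constructible function, and we give a direct proof in Section
\ref{S:crofton}.

Two limitations should be stated. Theorems \ref{T:A} and \ref{T:B}
require analyticity. Also, for a general double fibration there is a
gap between the hypotheses of parts (1) and (3) of Theorem \ref{T:C};
for Grassmannians there is none.

\subsection{Notation.}

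$\bullet$ $\PP_X=\PP_+(T^*X)$; $\pi\colon\PP_X\to X$ is the
projection, and $s$ is the fiberwise antipodal map.

$\bullet$ $\cf_c(X)$, $\vi_c(X)$ are the subspaces of compactly
supported elements.

$\bullet$ $\chi(f)$ is the Euler integral of $f\in\cf_c(X)$. It
satisfies $\chi(\One_A)=\chi(A)$ for compact subanalytic $A$.

$\bullet$ A chart is an open subset identified analytically with
$\RR^n$.

$\bullet$ On non-orientable manifolds, forms and currents are twisted
by the orientation bundle. This is omitted from the notation.

\section{Background.}

\subsection{Valuations.}\label{Ss:val}

The following facts are taken from \cite{A1,A2,AF,A4,AB,A}.

A smooth valuation on an $n$-dimensional manifold has the form
$[\theta,\omega](P)=\int_P\theta+\int_{N(P)}\omega$, with
$\theta\in\Omega^n(X)$ and $\omega\in\Omega^{n-1}(\PP_X)$. For a
compactly supported valuation the forms can be chosen with compact
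support. The space $\vi_c(X)$ is an inductive limit of Fr\'echet
spaces, and its dual is $\vmi(X)$. The latter contains $\vi(X)$
through the pairing $\langle\phi,\psi\rangle=\int\phi\cdot\psi$.

A generalized valuation $\beta$ is given by a pair of currents
$C(\beta)$ on $X$ and $T(\beta)$ on $\PP_X$. Here $T$ is a Legendrian
cycle and $\pi_*T=\partial C$. Thus on a connected manifold
$T(\beta)=0$ if and only if $\beta\in\CC\chi$. One has
$T([\theta,\omega])=s^*(D\omega+\pi^*\theta)$, where $D$ is the Rumin
operator. On $\RR^n$, a generalized valuation with smooth $T$ is
smooth. Indeed $H^n(\PP_{\RR^n})=0$, so $s^*T=d\omega=D\omega$ for
some $\omega$, and $\beta-[0,\omega]\in\CC\chi$.

Smooth valuations on $\RR^n$ are defined and continuous on compact
convex sets. For a ball $B$, the supremum of $|\psi(K)|$ over convex
$K\subset B$ is a continuous seminorm. Let $M$ be a convex body with
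smooth positively curved boundary, and let $\mu$ be a smooth measure.
The valuations $\phi_{M,\mu}(K)=\mu(K+M)$ span a dense subspace of
$\vi(\RR^n)$, and for smooth $\psi$ and convex $K$
\begin{equation}\label{E:prod}
(\psi\cdot\phi_{M,\mu})(K)=\int\psi(K\cap(x-M))\,d\mu(x).
\end{equation}

Let $\vmi_{\Lambda,\Gamma}(X)$ be the space of generalized valuations
with $WF(C)\subset\Lambda$ and $WF(T)\subset\Gamma$, equipped with the
H\"ormander topology. The partial operations are as follows.

(a) For a submersion $f$ one has $(f_*\psi)(P)=\psi(f^{-1}(P))$ on
$\vi_c$. The pull-back on $\vmi$ is the adjoint map.

(b) For an immersion $f$ one has $(f^*\psi)(P)=\psi(f(P))$ for smooth
$\psi$ and small $P$. For proper $f$, the push-forward on $\vmi$ is
the adjoint map.

(c) If an immersion $f$ is transversal to $(\Lambda,\Gamma)$ in the
sense of \cite[\S3.5]{A}, then $f^*$ has a local, sequentially
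continuous extension to $\vmi_{\Lambda,\Gamma}$. By condition $(TR_2)$
there, transversality persists when $\pi_*\Gamma$ is added to
$\Lambda$.

(d) Suppose that two pairs $(\Lambda_i,\Gamma_i)$ with
$\pi_*\Gamma_i\subset\Lambda_i$ satisfy the disjointness conditions of
\cite[Theorem 8.3]{AB}, recalled in \cite[\S1.6]{A}. Then the product
has a local, jointly sequentially continuous extension to
$\vmi_{\Lambda_1,\Gamma_1}\times\vmi_{\Lambda_2,\Gamma_2}$. For smooth
$\phi$ it satisfies
$\langle\alpha\cdot\phi,\psi\rangle=\langle\alpha,\phi\cdot\psi\rangle$.

(e) For a proper submersion $f$ one defines
$\langle f_*\alpha,\psi\rangle=\int\alpha\cdot f^*\psi$, provided (d)
applies to this product \cite[\S3.6]{A}.

In (c) and (d) only the continuity will matter, not the precise form
of the conditions.

\subsection{Constructible functions.}\label{Ss:cf}

We use complex valued subanalytic constructible functions
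\cite[\S9.7]{KS}. They are locally bounded and Borel. Euler
integration along the fibers of a map which is proper on the support
preserves constructibility and satisfies the Fubini theorem. The space
$\cf_c(X)$ is spanned by indicator functions of compact subanalytic
subsets of charts.

The characteristic cycle $CC(f)$ is a conic subanalytic $n$-cycle in
$T^*X$ which depends linearly and locally on $f$ \cite{KS,Fu1}. It has
locally finite mass. It annihilates multiples of the canonical form
$\langle\xi,dx\rangle$ and multiples of the symplectic form. The
elements of $\vi_c(X)$ are precisely the functionals
$\psi(f)=CC(f)(\Omega)$ with $\Omega\in\Omega^n_c(T^*X)$. The imbedding
$\cf(X)\subset\vmi(X)$ is given by $\langle f,\psi\rangle=\psi(f)$
\cite{A2,A4}.

Let $u$ be a subanalytic $C^2$ function on $\RR^n$, and put
$u_b(x)=u(x)+\langle b,x\rangle$. On $T^*\RR^n$ use the coordinates
$(x,b)$, where $b=\xi-du(x)$, and write
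$db=db_1\wedge\dots\wedge db_n$. Let $f\in\cf_c(\RR^n)$. For almost
every $b$ the graph of $du_b$ meets $CC(f)$ transversally in finitely
many smooth points. By Kashiwara's index theorem
\cite[Theorem 9.5.3]{KS}, for all but finitely many $\tau$ the
intersection numbers at the points with $u_b(x)\le\tau$ add up to
$\chi(f\One_{\{u_b\le\tau\}})$. (This fixes our sign convention for
$CC$.) The area formula therefore gives
\begin{equation}\label{E:index}
CC(f)\big(w(u_b(x))\,h(b)\,db\big)=
-\iint h(b)\,w'(\tau)\,\chi(f\One_{\{u_b\le\tau\}})\,d\tau\,db
\end{equation}
for $h\in C_c^\infty(\RR^n)$ and smooth $w$ vanishing near $+\infty$.

\begin{lemma}\label{L:stab}
Let $f\in\cf_c(\RR^n)$, and let $u_p(x)$ be a subanalytic $C^3$
function of $(x,p)\in\RR^n\times\RR^d$ with $u_0\ge0$. There is
$\tau_0>0$ such that for each $\tau\in(0,\tau_0)$, and all $p$ in a
neighborhood of $0$ depending on $\tau$,
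$$\chi(f\One_{\{u_p\le\tau\}})=\chi(f\One_{\{u_0=0\}}).$$
\end{lemma}
\pf Take a finite Whitney stratification of the support of $f$ with
$f$ constant on the strata. Choose $\tau_0$ so that $(0,\tau_0)$
contains no critical value of $u_0$ on any stratum, and so that the
constructible function $u_{0*}f$ is constant on this interval. Since
$\chi(\One_{(0,\tau]})=0$, the equality holds for $p=0$. By Whitney's
condition (a), the hypersurface $\{u_p=\tau\}$ remains transversal to
the strata for small $p$. By Thom's isotopy lemma the left hand side
is constant for such $p$. \qed

\section{A Crofton formula for smooth valuations.}\label{S:crofton}
\setcounter{subsection}{1}\setcounter{theorem}{0}\setcounter{equation}{0}

\begin{theorem}\label{T:crofton}
Let $\psi\in\vi_c(\RR^n)$. There exist a bounded semialgebraic family
$(G_t)$ of compact convex sets and a compactly supported complex
measure $\nu$ on the parameter space, with the following properties.

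(i) $\psi(f)=\int\chi(f\One_{G_t})\,d\nu(t)$ for every
$f\in\cf(\RR^n)$.

(ii) $(\psi\cdot\psi')(K)=\int\psi'(K\cap G_t)\,d\nu(t)$ for every
$\psi'\in\vi(\RR^n)$ and every compact convex $K$. In particular
$\langle\psi,\psi'\rangle=\int\psi'(G_t)\,d\nu(t)$.

(iii) For $\nu$-almost every $t$, the set $G_t$ is a submanifold with
corners.
\end{theorem}

\pf Write $\psi(f)=CC(f)(\Omega)$, where $\Omega$ is supported over
the interior of a closed ball $B$ centered at $0$. Then
$\psi(f)=\psi(f\One_B)$. All our sets $G_t$ will lie in $B$, so in (i)
we may assume that $f$ is supported in $B$.

\underline{Step 1.} For a symmetric matrix $A$ let $\Theta_A$ be the
wedge product of the components of $d\xi-A\,dx$. Every constant
$n$-form on $T^*\RR^n$ is the sum of a primitive form and a multiple
of the symplectic form. The primitive forms constitute an irreducible
representation of the symplectic group. Hence they are spanned by the
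decomposable forms with Lagrangian kernel. Graphs of symmetric
matrices are dense among Lagrangian subspaces, and $\Theta_A$ is
polynomial in $A$. So finitely many forms $\Theta_A$ with $A$ positive
definite span the primitive forms.

By linearity we may thus assume that $\Omega=g(x,b)\,db$, in the
coordinates of Section \ref{Ss:cf} for
$u(x)=\frac12\langle Ax,x\rangle$.

\underline{Step 2.} Fourier inversion in $x$, written in polar
coordinates, gives
$$g(x,b)=\int_{S^{n-1}}k(e,\langle e,x\rangle,b)\,de,$$
where $k(e,y,b)$ is smooth and compactly supported in $b$. Choose
$\zeta\in C_c^\infty(\RR)$ equal to $1$ for $|y|$ at most the radius
of $B$. Put $h_{e,c}(b)=\partial_y^2(\zeta k)(e,c,b)$. Then $h$ is
smooth, compactly supported in $(e,c,b)$, and
\begin{equation}\label{E:ridge}
g(x,b)=\iint(\langle e,x\rangle-c)_+\,h_{e,c}(b)\,dc\,de
\qquad\mbox{for }x\in B.
\end{equation}

\underline{Step 3.} Fix $e,c$. Put $h=h_{e,c}$ and
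$f_+=f\One_{\{\langle e,x\rangle\ge c\}}$. By the locality of $CC$,
$$CC(f)\big((\langle e,x\rangle-c)_+h\,db\big)=
CC(f_+)\big((\langle e,x\rangle-c)h\,db\big);$$
the boundary hyperplane contributes to neither side, because both
forms vanish over it.

On $T^*\RR^n$ we have
$d(u_b(x))=\langle\xi,dx\rangle+\langle x,db\rangle$. Let $\iota_e$
and $\partial_e$ be contraction and differentiation in the direction
$e$ of the variable $b$. The cycle $CC(f_+)$ annihilates
$d\big(h(b)u_b(x)\,\iota_edb\big)$ and all multiples of
$\langle\xi,dx\rangle$. Hence
$$CC(f_+)\big((\langle e,x\rangle-c)h\,db\big)=
-CC(f_+)\big((u_b(x)\,\partial_eh+ch)\,db\big).$$
The values $u_b(x)$ occurring here lie in a bounded interval
independent of $f,e,c$. Choose $w_0,w_1\in C_c^\infty(\RR)$ with
$w_0=1$ and $w_1(\tau)=\tau$ on that interval. By (\ref{E:index}) the
last expression equals
$$\iint\big(\partial_eh(b)\,w_1'(\tau)+c\,h(b)\,w_0'(\tau)\big)\,
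\chi(f\One_{G_t})\,d\tau\,db,$$
where $t=(e,c,b,\tau)$ and
$$G_t=B\cap\{\langle e,x\rangle\ge c\}\cap\{u_b\le\tau\}.$$
Integrating over $e,c$ and using (\ref{E:ridge}), we obtain (i). The
measure $\nu$ has a smooth density, so (iii) follows from Sard's
theorem.

\underline{Step 4.} Approximate a compact convex set $K$ by a
decreasing sequence of polytopes. Then (i) gives
$\psi(K)=\int\chi(K\cap G_t)\,d\nu(t)$. For $\psi'=\phi_{M,\mu}$ we
get from (\ref{E:prod})
$$(\psi\cdot\psi')(K)=\iint\chi(K\cap(x-M)\cap G_t)\,d\nu(t)\,d\mu(x)
=\int\psi'(K\cap G_t)\,d\nu(t).$$
Both sides are continuous in $\psi'$, and (ii) follows by density. Its
last assertion is the case of a large ball $K$. \qed

\section{Constructible valuations.}

\subsection{Definition and evaluation on constructible functions.}

Let $F\in\cf(X\times\RR^d)$ and $F_s=F(\cdot,s)$. For $\psi$ supported
in a chart, Theorem \ref{T:crofton}(i) gives
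$\psi(F_s)=\int\chi(F_s\One_{G_t})\,d\nu(t)$. The integrand is
constructible in $(s,t)$. So $s\mapsto\psi(F_s)$ is Borel and locally
bounded, and by a partition of unity this holds for all
$\psi\in\vi_c(X)$. By the Banach--Steinhaus theorem, for a compactly
supported complex Borel measure $\mu$ the functional
$\psi\mapsto\int\psi(F_s)\,d\mu(s)$ is continuous. We denote this
generalized valuation by $\int F_s\,d\mu(s)$.

\begin{definition}\label{D:con}
A {\itshape presentation} of $\alpha\in\vmi(X)$ is an expression
$\alpha=\sum_i\int F^i_s\,d\mu^i(s)$ with terms as above, such that
each compact subset of $X$ meets the projections of only finitely many
of the supports of the $F^i$. The presentation is {\itshape compact}
if it has finitely many terms and each $F^i$ has compact support. We
denote by $\vc(X)$, respectively $\vc_c(X)$, the space of generalized
valuations having a presentation, respectively a compact presentation.
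\end{definition}

From now on the sum over $i$ is absorbed into the integral sign.

\medskip
\noindent{\bf Proof of Theorem \ref{T:A}(1).} A constructible function
is presented by a one-point family. A Radon measure $\mu$ is presented
locally by $\int\One_{\{s\}}\,d\mu(s)$. A smooth valuation is a sum of
valuations with compact supports in a locally finite family of charts.
By Theorem \ref{T:crofton}(ii), each summand has the presentation
$\int\One_{G_t}\,d\nu(t)$. \qed

The next proposition is the main point of the construction. The
measure $\mu$ in it may be singular, so the functions $F_s$ need not
be in general position with respect to $g$.

\begin{proposition}\label{P:key}
If $\int F_s\,d\mu(s)=0$ in $\vmi(X)$, then
$\int\chi(F_sg)\,d\mu(s)=0$ for every $g\in\cf_c(X)$.
\end{proposition}
\pf We may assume that $X=\RR^n$ and $g=\One_A$, where $A$ is a
compact subanalytic subset of the interior of a closed ball $B$.
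Replace $F_s$ by $F_s\One_B$. The presentation now has finitely many
non-zero terms, and the valuation it presents vanishes on the interior
of $B$. Only $s$ in the support of $\mu$ will be considered.

Put $E=B\times\{|\xi|\le2\}$. The currents $CC(F_s)$ are pointwise
bounded on smooth forms supported in $E$. By the Banach--Steinhaus
theorem there are $N\ge1$ and $C$ such that
$|CC(F_s)(\Omega)|\le C\|\Omega\|_{C^N}$ for all such forms and all
$s$. By mollification it follows that
\begin{equation}\label{E:zero}
\int CC(F_s)(\Omega)\,d\mu(s)=0
\end{equation}
for every $C^N$ form $\Omega$ with support in the interior of $E$.

By \cite[4.22]{DM} there is a subanalytic function $u\ge0$ of class
$C^{N+2}$ whose zero set is $A$. After scaling, $|du|\le1$ on $B$. Let
$h_j$ be a smooth probability density supported in $\{|b|\le1/j\}$.
Let $w_r$ vanish near $+\infty$, with $-w_r'$ a smooth probability
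density supported in $[r,2r]$. For small $r$ and large $j$, the part
over $B$ of the form $w_r(u_b(x))h_j(b)\,db$ is of class $C^N$ and has
support in the interior of $E$. By (\ref{E:zero}) and (\ref{E:index}),
$$\int J_{r,j}(s)\,d\mu(s)=0,\quad\mbox{where}\quad
J_{r,j}(s)=-\iint h_j(b)w_r'(\tau)\,
\chi(F_s\One_{\{u_b\le\tau\}})\,d\tau\,db .$$

The Euler integral here is constructible in $(s,b,\tau)$, so the
functions $J_{r,j}$ are uniformly bounded. By Lemma \ref{L:stab}, for
fixed $s$ and all sufficiently small $r$ we have
$J_{r,j}(s)\to\chi(F_s\One_A)$ as $j\to\infty$. Fatou's lemma and
dominated convergence now give
$$\lim_{r\to0}\ \limsup_{j\to\infty}
\int|J_{r,j}(s)-\chi(F_s\One_A)|\,d|\mu|(s)=0 .$$
The proposition follows. \qed

Consequently, for $\alpha=\int F_s\,d\mu(s)$ and $g\in\cf_c(X)$ the
number
$$\alpha(g):=\int\chi(F_sg)\,d\mu(s)$$
does not depend on the presentation. Applying the proposition to open
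subsets of $X$, we see that it depends only on the restriction of
$\alpha$ to a neighborhood of the support of $g$. By Theorem
\ref{T:crofton}(i), for smooth $\alpha$ it is the usual value of
$\alpha$ on $g$.

For $\beta=\int F'_t\,d\mu'(t)$ with a compact presentation, put
\begin{equation}\label{E:pair}
(\alpha,\beta)=(\beta,\alpha):=
\iint\chi(F_sF'_t)\,d\mu(s)\,d\mu'(t)
=\int\alpha(F'_t)\,d\mu'(t).
\end{equation}
This is independent of both presentations: apply the proposition in
each variable, after multiplying $F_s$ by the indicator function of a
large compact subanalytic set. Theorem \ref{T:crofton}(i) shows that
\begin{equation}\label{E:pair2}
(\alpha,\psi)=\langle\alpha,\psi\rangle\qquad
\mbox{for }\psi\in\vi_c(X).
\end{equation}

\begin{corollary}\label{C:unique}
Fix a cover of $X$ by charts. A constructible valuation is determined
by its values on those compact subanalytic submanifolds with corners
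which are convex subsets of these charts.
\end{corollary}
\pf For $\psi$ supported in a chart we have
$\langle\alpha,\psi\rangle=\int\alpha(\One_{G_t})\,d\nu(t)$. Now use
Theorem \ref{T:crofton}(iii). \qed

\subsection{Product, pull-back and push-forward.}\label{Ss:oper}

Let $K\in\cf(X\times Y)$ have support proper over $Y$. It defines
$$I_K\colon\cf(X)\to\cf(Y),\qquad (I_Kf)(y)=\chi(K(\cdot,y)f),$$
and a transposed operator $I_K^t\colon\cf_c(Y)\to\cf_c(X)$. Pull-back
and proper push-forward are the cases where $K$ is the indicator
function of a graph.

\medskip
\noindent{\bf Proof of Theorem \ref{T:A}(2).} For
$\alpha=\int F_s\,d\mu(s)$ and $\beta=\int F'_t\,d\mu'(t)$ put
$$I_K\alpha=\int I_KF_s\,d\mu(s),\qquad
\alpha\beta=\iint F_sF'_t\,d\mu(s)\,d\mu'(t).$$
Define $I_K^t$ in the same way on compact presentations. The right
hand sides are again presentations. By the Fubini theorem for Euler
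integrals, for $\delta$ with a compact presentation we have
\begin{equation}\label{E:adj}
(I_K\alpha,\delta)=(\alpha,I_K^t\delta),\qquad
(\alpha\beta,\delta)=(\alpha,\beta\delta)=(\beta,\alpha\delta).
\end{equation}
Take $\delta$ smooth and use (\ref{E:pair2}). This shows that
$I_K\alpha$ and $\alpha\beta$ do not depend on the presentations of
$\alpha$ and $\beta$. The same argument applies to $I_K^t$. Finally,
the identities of the Euler calculus hold under the integral sign, and
hence for constructible valuations. \qed

In particular, {\itshape every linear identity between compositions of
operators $I_K$ which holds on constructible functions holds on
constructible valuations.} We shall call this the transfer principle.

\subsection{Approximation by smooth valuations.}

Averaging over small motions produces smooth valuations, but it does
not respect the pairing (\ref{E:pair}). For example, a point meets
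itself but misses its generic translates. We therefore thicken before
averaging. Thickening acts on $T$ by a flow, so it is compatible with
wave fronts.

\begin{proposition}\label{P:approx}
Let $\beta\in\vc(\RR^n)\cap\vmi_{\Lambda,\Gamma}(\RR^n)$, where
$\pi_*\Gamma\subset\Lambda$, and let $\alpha\in\vc_c(\RR^n)$. There
are smooth valuations $\beta_k$ such that
$$\beta_k\to\beta\mbox{ in }\vmi_{\Lambda,\Gamma}(\RR^n),\qquad
(\alpha,\beta_k)\to(\alpha,\beta).$$
If $\beta$ has a compact presentation, then the $\beta_k$ are
supported in a fixed compact set.
\end{proposition}
\pf \underline{Step 1.} Let $S_r$ be the operator with the symmetric
kernel $\One_{\{|x-y|\le r\}}$. For compact convex subanalytic $K$ we
have $S_r\One_K=\One_{K+B_r}$, where $B_r$ is the ball of radius $r$
centered at $0$. Let $\Phi_r$ be the geodesic flow on $\PP_{\RR^n}$,
directed so that $N(K+B_r)=\Phi_{r*}N(K)$, and let $v$ be its
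generator. For $\psi=[\theta,\omega]\in\vi_c(\RR^n)$,
$$\psi(K+B_r)=[\theta,\Phi_r^*\omega+\theta_r](K),\qquad
\theta_r=\pm\int_0^r\Phi_\tau^*(\iota_v\pi^*\theta)\,d\tau .$$
By (\ref{E:adj}) and Corollary \ref{C:unique},
$S_r\psi=[\theta,\Phi_r^*\omega+\theta_r]$. Thus $S_r\psi\to\psi$ in
$\vi_c$ as $r\to0$. Taking $\theta=0$ and using (\ref{E:adj}) again,
we get $T(S_r\beta)=\Phi_{r*}T(\beta)$.

\underline{Step 2.} Let $\rho_j$ be smooth probability measures on the
group of Euclidean motions whose supports shrink to the identity. Put
$$\beta_{r,j}=\int g_*S_r\beta\,d\rho_j(g).$$
The group acts transitively on $\PP_{\RR^n}$. Hence $T(\beta_{r,j})$
is smooth, and so is $\beta_{r,j}$.

Let $r\to0$ and $j\to\infty$ along any sequence. By Step 1,
$\beta_{r,j}\to\beta$ weakly. The current $T(\beta_{r,j})$ is an
average of the images of $T(\beta)$ under the diffeomorphisms
$g\Phi_r$, which tend to the identity in the $C^\infty$ topology. A
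H\"ormander seminorm for $\Gamma$ involves a closed cone with compact
base which is disjoint from $\Gamma$. A neighborhood of this cone is
still disjoint from $\Gamma$. The estimates proving the invariance of
wave fronts \cite[Theorem 8.2.4]{H} therefore bound the seminorm of
$(g\Phi_r)_*T(\beta)$ uniformly, for all $g\Phi_r$ close to the
identity. These bounds and weak convergence give
$T(\beta_{r,j})\to T(\beta)$ in the topology of $\Gamma$.

Since $\partial C=\pi_*T$, the differentials of the functions
$C(\beta_{r,j})$ converge in the topology of $\pi_*\Gamma\subset\Lambda$.
The functions themselves converge weakly, and $d$ is elliptic on
functions. So they too converge in the topology of $\Lambda$. Thus
$\beta_{r,j}\to\beta$ in $\vmi_{\Lambda,\Gamma}$.

\underline{Step 3.} Write $\alpha=\int F_s\,d\mu(s)$ and
$\beta=\int F'_t\,d\mu'(t)$. The definition of $\beta_{r,j}$ provides
a presentation of it. With this presentation, (\ref{E:pair}) reads
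$$(\alpha,\beta_{r,j})=\iiint
\chi\big(F_s(x)F'_t(y)\One_{\{|x-gy|^2\le r^2\}}\big)\,
d\rho_j(g)\,d\mu'(t)\,d\mu(s).$$
The Euler integral is over $(x,y)$ in a fixed compact set, and it is
bounded in $(s,t,g,r)$. Apply Lemma \ref{L:stab} to the functions
$|x-gy|^2$ with parameter $g$. For fixed $s,t$ and small $r$, the
Euler integral equals $\chi(F_sF'_t)$ for all $g$ near the identity.
As in the proof of Proposition \ref{P:key}, it follows that
$$\lim_{r\to0}\ \limsup_{j\to\infty}
|(\alpha,\beta_{r,j})-(\alpha,\beta)|=0 .$$
A diagonal sequence has the required properties. \qed

\subsection{Comparison with the partially defined operations.}

\noindent{\bf Proof of Theorem \ref{T:A}(3).} We go through the list
in Section \ref{Ss:val}.

(a), (b). Let $f$ be a submersion and $\psi\in\vi_c$. Both versions of
$f_*\psi$ are constructible valuations, and both take the value
$\psi(f^{-1}(P))$ on a subanalytic submanifold with corners $P$. They
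are equal by Corollary \ref{C:unique}. The same argument identifies
the two versions of $f^*\psi$ for an immersion $f$ and smooth $\psi$.
The adjoint operations then agree by (\ref{E:pair2}) and
(\ref{E:adj}).

(c). The question is local, so let $f$ be a closed imbedding into
$\RR^n$. Suppose that $f$ is transversal to $(\Lambda,\Gamma)$, where
$\pi_*\Gamma\subset\Lambda$, and that
$\beta\in\vc\cap\vmi_{\Lambda,\Gamma}$. Given a test valuation $\psi$,
apply Proposition \ref{P:approx} with $\alpha=f_*\psi$. The value on
$\psi$ of the pull-back of \cite{A} is
$$\lim_k\langle f^*\beta_k,\psi\rangle=\lim_k(\beta_k,f_*\psi)
=(\beta,f_*\psi).$$
By (\ref{E:adj}) this is the value on $\psi$ of our $f^*\beta$.

(d). Again we may take $X=\RR^n$. First let
$\psi_1,\psi_2\in\vi_c(\RR^n)$, with Crofton families
$(G^i_t,\nu_i)$. Two applications of Theorem \ref{T:crofton}(ii) give
$$\langle\psi_1\cdot\psi_2,\psi\rangle=
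\int(\psi_2\cdot\psi)(G^1_t)\,d\nu_1(t)=
\iint\psi(G^1_t\cap G^2_{t'})\,d\nu_2(t')\,d\nu_1(t).$$
So the two products agree on compactly supported smooth valuations,
and by locality on all smooth valuations.

Now let $\alpha,\beta$ be constructible valuations to which (d)
applies, and let $\psi\in\vi_c$. Apply Proposition \ref{P:approx} to
$\beta$ and $\alpha\psi$. The value on $\psi$ of the product of
\cite{AB} is
$$\lim_k\langle\alpha,\beta_k\cdot\psi\rangle=
\lim_k(\alpha\psi,\beta_k)=(\alpha\psi,\beta)=
\langle\alpha\beta,\psi\rangle .$$

(e). By (a) and (d), the number $\int\alpha\cdot f^*\psi$ equals
$(\alpha,f^*\psi)$. By (\ref{E:adj}) this is the value on $\psi$ of
our $f_*\alpha$. \qed

\section{The Radon transform and its inversion.}

\subsection{Analytic double fibrations.}

\noindent{\bf Proof of Theorem \ref{T:B}.} By Theorem \ref{T:A}(2),
the formula $R\phi=q_{2*}(\gamma\,q_1^*\phi)$ defines an operator
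$\vc(X)\to\vc(Y)$. On smooth valuations, $R_\gamma$ is defined in
\cite[\S4.1]{A} as a composition of the operations (a), (d), (e). So
$R=R_\gamma$ on $\vi(X)$ by Theorem \ref{T:A}(3). The valuation $\chi$
is the constructible function $\One_Z$. Hence for $\gamma=\chi$ the
restriction of $R$ to $\cf(X)$ is the transform of the Euler calculus.

Let $\bar R$ be a weakly sequentially continuous extension of
$R_\gamma$. Fix $\psi\in\vi_c(Y)$ and put
$\alpha=q_{1*}(\gamma\,q_2^*\psi)$. This belongs to $\vc_c(X)$ because
$q_2$ is proper. By (\ref{E:adj}),
$\langle R\beta,\psi\rangle=(\beta,\alpha)$ for all
$\beta\in\vc(X)$. We must show that
$\langle\bar R\beta,\psi\rangle=(\beta,\alpha)$ as well.

Choose a locally finite partition of $X$ into subanalytic sets $A_i$,
each relatively compact in a chart. The series
$\sum_i\One_{A_i}\beta$ converges weakly to $\beta$, and only finitely
many of its terms pair non-trivially with $\alpha$. So we may assume
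that $\beta$ has a compact presentation in a chart. Apply Proposition
\ref{P:approx}, with no restriction on wave fronts, to $\beta$ and to
the product of $\alpha$ with the indicator function of a large ball in
the chart. Extending the $\beta_k$ by zero to $X$, we obtain
$$\langle\bar R\beta,\psi\rangle=
\lim_k\langle R_\gamma\beta_k,\psi\rangle=
\lim_k(\beta_k,\alpha)=(\beta,\alpha).$$
\qed

The transfer principle extends Schapira's general inversion formula
\cite{S} to valuations.

\begin{corollary}\label{C:schapira}
Let $X,Y$ be compact real analytic manifolds, $K\in\cf(X\times Y)$ and
$K'\in\cf(Y\times X)$. Suppose that $\chi(K(x,\cdot)K'(\cdot,x'))$
equals $\lambda$ for $x\ne x'$ and $\lambda'$ for $x=x'$. Then for
every $\phi\in\vc(X)$
$$I_{K'}I_K\phi=(\lambda'-\lambda)\phi+
\lambda\Big(\int_X\phi\Big)\chi .$$
\end{corollary}
\pf The composition has the kernel
$\lambda+(\lambda'-\lambda)\One_\Delta$, where $\Delta$ is the
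diagonal. \qed

For $\KK\PP^n$ and its dual one has $\lambda'=\chi(\KK\PP^{n-1})$ and
$\lambda=\chi(\KK\PP^{n-2})$. Both transforms are continuous on
generalized valuations \cite[\S4.1]{A}, so by density the formula
holds on $\vmi(\KK\PP^n)$. For $\KK=\RR$ it is (\ref{E:alesker}).

\subsection{Smooth double fibrations and the Bolker condition.}

Put $M_1=Z\times_X\PP_X$ and $M_2=Z\times_Y\PP_Y$. Let
$j_i\colon M_i\to\PP_Z$ be the natural imbeddings, and let $p_1,p_2$
be the projections onto $\PP_X,\PP_Y$. By \cite[\S4.1]{A}, the
submanifolds $M_1,M_2$ intersect transversally. Their intersection is
naturally identified with $\cc$, and $\sigma_i$ is the restriction of
$p_i$. The map $\sigma_2$ is proper.

\begin{lemma}\label{L:T}
For $\phi\in\vi(X)$ one has
\begin{equation}\label{E:T}
T(R_\chi\phi)=\pm\sigma_{2*}\sigma_1^*T(\phi).
\end{equation}
\end{lemma}
\pf Let $\beta=[\theta,\omega]$ be a smooth valuation on $Z$. We may
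assume that $d\omega=D\omega$, that is, $d\omega$ is a multiple of a
contact form. By \cite[\S3.2]{A},
$q_{2*}\beta=[q_{2*}\theta,p_{2*}j_2^*\omega]$. The pull-backs to
$M_2$ of contact forms on $\PP_Z$ and on $\PP_Y$ are proportional.
Hence $d\,p_{2*}j_2^*\omega=p_{2*}j_2^*d\omega$ is a multiple of a
contact form, and so it equals $D\,p_{2*}j_2^*\omega$. Moreover
$\pi^*q_{2*}\theta=p_{2*}j_2^*\pi^*\theta$ by base change. Thus
\begin{equation}\label{E:push}
T(q_{2*}\beta)=\pm p_{2*}j_2^*T(\beta)
\end{equation}
(compare \cite[\S4]{AB2}).

Let $\Gamma_1$ be the conormal bundle of $M_1$ without the zero
section. Both sides of (\ref{E:push}) are sequentially continuous on
$\vmi_{\emptyset,\Gamma_1}(Z)$, by \cite[\S4.1]{A} and the
transversality of $M_1$ and $M_2$. Multiplication by a smooth
valuation is sequentially continuous on this space
\cite[\S4.1]{A}, and smooth valuations are locally sequentially dense
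in it \cite[Lemma 8.2]{AB}. Using a partition of unity in valuations
\cite{A4}, we conclude that (\ref{E:push}) holds on the whole space.

Take $\beta=q_1^*\phi$. Then $T(\beta)=j_{1*}p_1^*T(\phi)$ by
\cite[\S3.3]{A}. This current is a smooth form carried by $M_1$. Its
restriction to the transversal submanifold $M_2$ is, up to sign, the
form $\sigma_1^*T(\phi)$ carried by $\cc$. \qed

\noindent{\bf Proof of Theorem \ref{T:C}.} (1) Let $c\in\cc^\circ$.
Since $\sigma_2$ is proper, it is a closed imbedding over a
neighborhood of $\sigma_2(c)$. So (\ref{E:T}) determines
$\sigma_1^*T(\phi)$ near $c$ in terms of $R_\chi\phi$. Since
$\sigma_1$ is a submersion at $c$, it determines $T(\phi)$ near
$\sigma_1(c)$. The smooth form $T(\phi)$ is thereby recovered on a
dense set, hence everywhere. If $R_\chi\phi=0$, then $T(\phi)=0$, and
$\phi\in\CC\chi$. It remains to note that $R_\chi\chi=\chi(F)\chi$.

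(2) Since $\sigma_1$ is a submersion, $R_\chi$ extends to a weakly
continuous operator on $\vmi(X)$ \cite[\S4.1]{A}. The map
$\sigma_{2*}\sigma_1^*$ is weakly continuous on currents, so
(\ref{E:T}) holds for all generalized valuations. This map is
injective, because $\sigma_2$ is a closed imbedding and $\sigma_1$ is
a surjective submersion. We conclude as in (1).

(3) The set $\sigma_1(\cc)$ is invariant under $s$. If $\omega$ is
supported outside its closure, then (\ref{E:T}) gives
$R_\chi[0,\omega]\in\CC\chi$. Every non-empty open subset of $\PP_X$
meets the normal cycle of some smooth domain, and therefore supports a
form $\omega$ with $[0,\omega]\ne0$. Using infinitely many open sets
with disjoint projections to $X$, we get an infinite dimensional space
of such valuations. The kernel has codimension at most one in this
space. \qed

\subsection{Grassmannians.}

Put $N=n-k$ and $r=m-k$. The Euler integral of the function $1$ on
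$\KK$ is $q$. By the Schubert decomposition, the Grassmannian of
$b$-dimensional subspaces of $\KK^a$ has Euler characteristic
$\gb ab_q$. This coefficient is zero unless $0\le b\le a$. At $q=-1$,
\begin{equation}\label{E:lucas}
\gb ab_{-1}=\begin{cases}0&\mbox{if $a$ is even and $b$ is odd},\\[2pt]
\binom{\lfloor a/2\rfloor}{\lfloor b/2\rfloor}&\mbox{otherwise.}\end{cases}
\end{equation}

We first compute the kernel of $Q^p_iR_{k,m}$ at a point
$(l,l')\in Gr_k\times Gr_p$. Let $E=(l+l')/l$ and $e=\dim E$. The
subspaces $H\supset l$ with $\dim(H+l')=m+i$ correspond to the
$r$-dimensional subspaces of $\KK^n/l$ which meet $E$ in dimension
$e-i$. These form a bundle over a product of two Grassmannians, with
fiber an affine space over $\KK$ of dimension $i(r-e+i)$. So the
kernel is
$$M_{N,r}(e,i;q)=q^{i(r-e+i)}\gb ei_q\gb{N-e}{r-e+i}_q .$$

\begin{lemma}\label{L:q}
For $0\le e\le N-r$,
$$\sum_{i=0}^ec_i(N,r;q)\,M_{N,r}(e,i;q)=\delta_{e0}.$$
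The functions $c_i$ are regular at $q=1$. If $r$ is even, they are
also regular at $q=-1$.
\end{lemma}
\pf We use the identity
$$\gb Ne_q\gb ei_q\gb{N-e}{r-e+i}_q=\gb Nr_q\gb r{e-i}_q\gb{N-r}i_q.$$
Together with (\ref{E:c}) it shows that the sum, multiplied by
$q^{\binom e2}\gb Ne_q$, equals
$$\sum_i(-1)^i\gb{r+i-1}i_q\,q^{\binom{e-i}2}\gb r{e-i}_q .$$
By the $q$-binomial theorem this is the coefficient of $z^e$ in
$P(z)^{-1}P(z)$, where $P(z)=\prod_{a=0}^{r-1}(1+q^az)$. This proves
the equations.

They form a triangular system for the $c_i$, with polynomial entries.
The diagonal entries are $q^{re}\gb{N-e}r_q$. These do not vanish at
$q=1$, and by (\ref{E:lucas}) they do not vanish at $q=-1$ when $r$ is
even. \qed

\noindent{\bf Proof of Theorem \ref{T:D}(1).} For $p=k$ we have
$0\le e\le k\le N-r$, and $e=0$ if and only if $l=l'$. By Lemma
\ref{L:q}, the kernel of $\sum_ic_iQ_i^kR_{k,m}$ is the indicator
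function of the diagonal. Now apply the transfer principle. \qed

The odd case requires two more lemmas. In both of them $\KK=\RR$.

\begin{lemma}\label{L:odd1}
Let $k+m\le n$ and $r=2r'+1$. Put $N'=\lfloor(N-1)/2\rfloor$. Then
$$R_{k,k+1}=QR_{k,m},\qquad\mbox{where}\quad
Q=\sum_{i=0}^{N'-r'}c_i(N',r';1)\,Q^{k+1}_{2i}.$$
\end{lemma}
\pf For $p=k+1$ we have $1\le e\le k+1\le N-r+1$, and $e=1$ if and
only if $l\subset l'$. Put $e'=\lfloor e/2\rfloor$. If $e$ and $N$ are
both even, then $M_{N,r}(e,2i;-1)=0$ for all $i$, by (\ref{E:lucas}).
In all other cases (\ref{E:lucas}) gives
$$M_{N,r}(e,2i;-1)=\binom{e'}{i}\binom{N'-e'}{r'-e'+i}
=M_{N',r'}(e',i;1).$$
In these cases $2e'\le N-r$: this is clear for odd $e$, and for even
$e$ it holds because $N-r+1$ is odd. Hence $e'\le N'-r'$, and Lemma
\ref{L:q} applies with $q=1$. So the kernel of $QR_{k,m}$ is $1$ for
$e=1$ and $0$ for $e>1$. \qed

Write $\partial=R_{j,j-1}$ on $\cf(Gr_j)$, and put $\partial=0$ for
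$j=0$. Since $\chi(\RR\PP^1)=0$, we have $\partial^2=0$. The next
lemma is an application of the classical method of acyclic carriers.

\begin{lemma}\label{L:odd2}
For $2j+1\le n$ there are operators
$h_j\colon\cf(Gr_j)\to\cf(Gr_{j+1})$ with semialgebraic kernels such
that $\partial h_j+h_{j-1}\partial=Id$ on $\cf(Gr_j)$. Here
$h_{-1}=0$.
\end{lemma}
\pf For a subspace $U$, let $e_U$ be the transform from $Gr_i(U)$ to
$Gr_{i+1}(U)$ defined by incidence. Suppose that $\dim U=2j+1$. The
kernels of $\partial e_U$ and $e_U\partial$ on $Gr_j(U)$ coincide off
the diagonal. On the diagonal they are $\chi(\RR\PP^j)$ and
$\chi(\RR\PP^{j-1})$ respectively. Thus
\begin{equation}\label{E:comm}
\partial e_U-e_U\partial=(-1)^jId\qquad\mbox{on }\cf(Gr_j(U)).
\end{equation}

Fix a complete flag $U_1\subset\dots\subset U_n=\RR^n$. For
$l\in Gr_j$ put $U(l)=l+U_d$, where $d$ is minimal such that this
space has dimension $2j+1$. Let $l'\subset l$ be a hyperplane, with
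$U(l')=l'+U_{d'}$. Then $\dim(l+U_{d'})\le2j$, so $d'<d$. Hence
$U(l')\subset U(l)$.

We construct $h_j$ by induction on $j$, with the additional property
that $h_j\One_{\{l\}}$ is supported in $Gr_{j+1}(U(l))$. Put
$$g_l=\One_{\{l\}}-h_{j-1}\partial\One_{\{l\}},\qquad
h_j\One_{\{l\}}=(-1)^je_{U(l)}g_l .$$
This makes sense because, by the inclusion just proved, $g_l$ is
supported in $Gr_j(U(l))$. The map $l\mapsto U(l)$ is semialgebraic,
so the formula defines a semialgebraic kernel. The induction
hypothesis and $\partial^2=0$ give $\partial g_l=0$. By
(\ref{E:comm}), $\partial h_j\One_{\{l\}}=g_l$. This is the required
identity of kernels. \qed

\noindent{\bf Proof of Theorem \ref{T:D}(2).} We have $2k+1\le n$.
Transposing the identity of Lemma \ref{L:odd2} for $j=k$ gives
$$Id=h_k^tR_{k,k+1}+R_{k-1,k}h_{k-1}^t .$$
By Lemma \ref{L:odd1} and the transfer principle, the formula of the
theorem holds with $L=h_k^tQ$ and $L'=h_{k-1}^t$, both for
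constructible functions and for constructible valuations. It shows
that the kernel of $R_{k,m}$ is contained in the image of $R_{k-1,k}$.
Conversely, $R_{k,m}R_{k-1,k}=\chi(\RR\PP^{r})R_{k-1,m}=0$, since $r$
is odd. \qed

\noindent{\bf Proof of Theorem \ref{T:D}(3).} Put $W=\KK^n$ and
identify $T^*_lGr_k$ with $Hom_\KK(W/l,l)$. By the description of the
conormal bundle in \cite[Appendix]{A}, the manifold $\cc$ consists of
the triples $(l,H,[v])$ with $l\subset H$ and
$0\ne v\in Hom_\KK(W/H,l)$. The maps $\sigma_1$ and $\sigma_2$ regard
$v$ as an element of $Hom_\KK(W/l,l)$ and of $Hom_\KK(W/H,H)$
respectively.

If $k+m>n$, then $\sigma_1(\cc)$ consists of covectors of rank at most
$n-m$, and $n-m<\min(k,n-k)$. So $\sigma_1(\cc)$ is not dense, and
Theorem \ref{T:C}(3) applies.

Let $k+m\le n$, and consider the open set of triples with $v$ of rank
$k$. On this set $l$ is the image of $v$. Hence $\sigma_2$ is an
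immersion there, and each such triple is the only point in its fiber.
The map $\sigma_1$ sends this set equivariantly onto the set of
covectors of rank $k$, which is an open dense orbit of $GL(n,\KK)$ in
$\PP_{Gr_k}$. Thus $\sigma_1$ is a submersion there, and Theorem
\ref{T:C}(1) applies. The fiber of $q_2$ has Euler characteristic
$\gb mk_q$. By (\ref{E:lucas}) this vanishes precisely when $\KK=\RR$,
$k$ is odd and $m$ is even.

For $k=1$ every non-zero $v$ has rank $k$, so Theorem \ref{T:C}(2)
applies. \qed

\begin{remark}\label{R:singular}
If $k+m<n$, then $\sigma_2(\cc)$ consists of covectors of rank at most
$k<\min(m,n-m)$, and it is nowhere dense. Suppose that $\phi$ and
$R_{k,m}\phi$ are both smooth. Then $T(R_{k,m}\phi)=0$ by
(\ref{E:T}), and the proof of Theorem \ref{T:C}(1) gives
$\phi\in\CC\chi$. So in this range the inversion formulas of Theorem
\ref{T:D} pass through non-smooth valuations for every smooth
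$\phi\notin\CC\chi$.
\end{remark}

\end{document}
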